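\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oct}{\operatorname{oct}}
\newcommand{\cut}[1]{\left\lVert#1\right\rVert_\square}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title{A linear-time algorithm for hypergraph regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C85, 05C65, 68W25}

\begin{document}

\begin{abstract}
For every fixed $k$, we give a deterministic algorithm that finds a regular partition of a $k$-uniform hypergraph on $n$ vertices in $O(n^k)$ time. This is optimal, and improves the previous bound of $O(n^{3k})$. The algorithm realizes the regular approximation lemma of R\"odl and Schacht, and its output is both $(\delta,r)$-regular and octahedrally quasirandom.

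We also obtain deterministic $\epsilon^{-O(1)}n^k$-time algorithms for weak hypergraph regularity and for approximately counting copies of a fixed hypergraph, and a deterministic linear-time approximation scheme for coloring the small vertex subsets of a hypergraph so as to achieve given local statistics.
\end{abstract}

\maketitle

\section{Introduction}

The hypergraph regularity method of Gowers \cite{Gow} and of Nagle, R\"odl, Schacht, and Skokan \cite{NRS06,RSk} extends Szemer\'edi's regularity lemma \cite{Sz} to $k$-uniform hypergraphs, or \emph{$k$-graphs}. Its consequences include the hypergraph removal lemma and the multidimensional Szemer\'edi theorem. To use the method in an algorithm, one has to find the regular partition. For graphs, Alon, Duke, Lefmann, R\"odl, and Yuster \cite{ADLRY} did this deterministically in polynomial time, and Kohayakawa, R\"odl, and Thoma \cite{KRT} reached the optimal time $O(n^2)$. In this paper we determine the optimal running time for every $k$.

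A regular partition of a $k$-graph divides not only the vertices, but also the pairs, the triples, and so on. Let $V$ be a set of $n$ vertices and let $\va=(a_1,\dots,a_{k-1})\in\NN^{k-1}$. An \emph{$\va$-labeling} $\varphi$ gives each $j$-element subset of $V$ a label in $[a_j]$, for $1\le j\le k-1$. The labels of single vertices divide $V$ into \emph{classes}, and a set is \emph{crossing} if its vertices lie in distinct classes. For $2\le j\le k$, an \emph{address} of order $j$ consists of a label $\sigma_B\in[a_{|B|}]$ for each nonempty $B\subsetneq[j]$, with $\sigma_{\{1\}}<\dots<\sigma_{\{j\}}$. The \emph{polyad} with this address is the family of all sets $\{x_1,\dots,x_j\}$ such that $\varphi(\{x_i:i\in B\})=\sigma_B$ for all these $B$. The polyads of order $j$ partition the crossing $j$-sets.\footnote{In \cite{RS} these data are called a family of partitions. Its $j$-th partition is obtained by splitting each polyad of order $j$ according to the labels. There the word polyad refers to the underlying $(j-1)$-graph.} A polyad of order $2$ is just the set of pairs between two classes.

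For a polyad $K$ of order $j$ and a $(j-1)$-graph $Q$, let $K(Q)$ consist of the members of $K$ all of whose $(j-1)$-subsets lie in $Q$. A $j$-graph $H$ is \emph{$(\epsilon,d,r)$-regular on $K$} if
\[
\bigl|\,|H\cap U|-d|U|\,\bigr|\le\epsilon|U|
\quad\text{whenever } U=K(Q_1)\cup\dots\cup K(Q_r)\text{ satisfies }|U|\ge\epsilon|K|.
\]
We omit $r$ when it equals $1$. The labeling is \emph{$\epsilon$-equitable} if the class sizes differ by at most one and, for $2\le j\le k-1$, the $j$-sets with any given label form a $j$-graph that is $(\epsilon,1/a_j)$-regular on every polyad of order $j$. R\"odl and Schacht \cite{RS} proved the following strong form of the regularity lemma, known as the regular approximation lemma.

\begin{theorem}[R\"odl--Schacht]\label{thm:RS}
For every $k\ge2$, $\nu>0$ and $\epsilon\colon\NN^{k-1}\to(0,1]$ there are $t$ and $n_0$ with the following property. For every $k$-graph $H$ on $n\ge n_0$ vertices, where $t!$ divides $n$, there are $\va\in[t]^{k-1}$, an $\epsilon(\va)$-equitable $\va$-labeling with at most $\nu n^k$ non-crossing $k$-sets, and a $k$-graph $H'$ with $|H\triangle H'|\le\nu n^k$, such that on every polyad $K$ of order $k$, $H'$ is $(\epsilon(\va),d_K)$-regular for some $d_K\in[0,1]$.
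\end{theorem}

Two other forms of the lemma leave $H$ unchanged and allow some exceptional polyads. One, due to Frankl and R\"odl \cite{FR} and R\"odl and Skokan \cite{RSk}, asks for $(\delta,d_K,r)$-regularity, where $r$ is any prescribed function of $\va$. The other, due to Gowers \cite{Gow}, counts octahedra. An \emph{octahedron} of a polyad $K$ of order $k$ is a choice of an ordered pair of vertices from each of its $k$ classes, such that all $2^k$ transversals lie in $K$. We say that $H$ is \emph{$(\delta,d)$-quasirandom on $K$} if the product of $\one_H(e)-d$ over the transversals $e$ has average at most $\delta$ over the octahedra of $K$.

The known deterministic algorithms are as follows. For the much weaker notion in which only the vertices are partitioned, Czygrinow and R\"odl \cite{CR} gave an algorithm with running time $n^{2k-1}(\log n)^{O(1)}$. Haxell, Nagle, and R\"odl \cite{HNR} made an octahedral version algorithmic for $k=3$, in time $O(n^6)$. Nagle, R\"odl, and Schacht \cite{NRS18} did so for every $k$, in time $O(n^{3k})$. For $k=3$, Nagle and Theado \cite{NT} constructed the vertex partitions, and some other regular partitions, in cubic time. For $k\ge4$ we know of no deterministic $O(n^k)$-time algorithm for any of these notions.

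In Section~\ref{sec:reg}, we give such an algorithm for all three forms of the lemma at once.

\begin{theorem}\label{thm:main}
Fix $k\ge2$, $0<\delta<1$, and functions $\epsilon\colon\NN^{k-1}\to(0,1]$ and $r\colon\NN^{k-1}\to\NN$. There are $t$, $n_0$ and a deterministic algorithm that, given a $k$-graph $H$ on $n\ge n_0$ vertices, outputs in $O(n^k)$ time a vector $\va\in[t]^{k-1}$, an $\va$-labeling $\varphi$, a $k$-graph $H'$, and a number $d_K\in[0,1]$ for each polyad $K$ of order $k$, such that:
\begin{enumerate}[(i)]
\item $\varphi$ is $\epsilon(\va)$-equitable, and at most $\delta n^k$ of the $k$-sets are not crossing;
\item $|H\triangle H'|\le\delta n^k$, and $H'$ is $(\epsilon(\va),d_K)$-regular on every polyad $K$ of order $k$;
\item $H$ is $(\delta,d_K,r(\va))$-regular and $(\delta,d_K)$-quasirandom on every polyad $K$ of order $k$, apart from some polyads that together contain at most $\delta n^k$ sets.
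\end{enumerate}
\end{theorem}

\begin{remark}
The running time is optimal up to the constant factor when $\delta<1/(5\cdot k!)$. Suppose that an algorithm, run on the empty $k$-graph, inspects at most half of the $k$-sets. It behaves identically on the $k$-graph formed by the uninspected sets, and for large $n$ no $H'$ is within $\delta n^k$ of both inputs. The constant factor in our bound is enormous, as is $t$; Ackermann-type bounds on the number of parts are unavoidable \cite{MS}.
\end{remark}

Our starting point is the algorithm of Fox, Lov\'asz, and Zhao \cite{FLZ}, which finds a Frieze--Kannan \cite{FK} decomposition of a graph in $\epsilon^{-O(1)}n^2$ time; see \cite{DKMRS,Faster} for earlier and later work on graphs. In Section~\ref{sec:weak}, we carry their idea over to hypergraphs. For $x\in V^h$ and $B\subseteq[h]$, write $x_B=(x_i)_{i\in B}$. A function on $V^j$ is \emph{symmetric} if it is invariant under permutations of the coordinates. We identify a $k$-graph with its symmetric indicator function on $V^k$. A \emph{cylinder function} on $V^k$ is a product
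\[
D(x)=\prod_{B\subsetneq[k]}u_B(x_B),
\]
where each $u_B$ is symmetric with values in $[-1,1]$, and $u_\emptyset$ is a constant. It is a \emph{sign cylinder} if all its factors take values in $\{-1,1\}$. Put $\langle f,D\rangle=\EE_{x\in V^k}f(x)D(x)$, and define the \emph{cut norm} $\cut f$ as the maximum of $|\langle f,D\rangle|$ over all cylinder functions $D$.

\begin{theorem}\label{thm:weak}
Fix $k\ge1$. There is a deterministic algorithm that, given $0<\epsilon\le1/2$ and a symmetric $f\colon V^k\to\{-1,0,1\}$, outputs in $\epsilon^{-O(k2^k)}n^k$ time a number $0<c\le1$ and sign cylinders $D_1,\dots,D_m$, where $m\le\epsilon^{-O(2^k)}$, such that
\[
\cut{f-c(D_1+\dots+D_m)}\le\epsilon.
\]
\end{theorem}

In Section~\ref{sec:count}, we deduce a counting algorithm. The case $k=2$ is due to \cite{FLZ}.

\begin{theorem}\label{thm:count}
Fix a $k$-graph $F$ on $h$ vertices. There is a deterministic algorithm that, given $0<\epsilon\le1/2$ and an $n$-vertex $k$-graph $H$, estimates the number of copies of $F$ in $H$ to within $\epsilon n^h$ in $\epsilon^{-O_h(1)}n^k$ time.
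\end{theorem}

To pass from weak to strong regularity, we do not follow the proof of Theorem~\ref{thm:RS}. We use only its statement, and solve a more general search problem in Section~\ref{sec:list}. A \emph{$k$-coloring} with palette $\Sigma$ is a sequence $\chi=(\chi_1,\dots,\chi_k)$ of symmetric maps $\chi_j\colon V^j\to\Sigma$. The \emph{pattern} of $x\in V^q$ is
\[
\chi[x]=\bigl(\chi_{|B|}(x_B)\bigr)_{B\subseteq[q],\ 1\le|B|\le k},
\]
and the \emph{profile} $\mu_q(\chi)$ is the distribution of $\chi[x]$ for uniformly random $x\in V^q$. Two colorings $G$ and $\chi$ together form a coloring $(G,\chi)$ with the product palette. Both $k$-graphs and labelings can be encoded as colorings.

\begin{theorem}\label{thm:list}
Fix $q\ge k\ge1$, finite palettes $\Gamma$ and $\Sigma$, and $\epsilon>0$. There is a deterministic algorithm that, given a $k$-coloring $G$ with palette $\Gamma$, outputs in $O(n^k)$ time a list of $O(1)$ $k$-colorings with palette $\Sigma$, with the following property. For every $k$-coloring $\chi$ with palette $\Sigma$, some $\chi'$ in the list satisfies
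\[
\|\mu_q(G,\chi)-\mu_q(G,\chi')\|_1\le\epsilon.
\]
\end{theorem}

Theorem~\ref{thm:list} is a deterministic and constructive counterpart of results on sampling. Lov\'asz and Vesztergombi \cite{LV} showed that colorings can be transferred between graphs with similar local statistics, and Karpinski and Mark\'o \cite{KM} extended this to hypergraphs; see also \cite{JKKO,CS}. The idea of finding a regular partition by solving a general partition problem is due to Fischer, Matsliah, and Shapira \cite{FMS}, who gave a randomized algorithm for vertex partitions.

\begin{remark}
Theorem~\ref{thm:list} gives a deterministic $O(n^k)$-time estimate of the distance from $H$ to any property for which we are given a tester that inspects $q$ random vertices and rejects $\epsilon$-far inputs. Apply the theorem with $\Sigma=\{0,1\}$ and a small error, and regard the members of the list as $k$-graphs. Keep those whose acceptance probability, estimated as in Section~\ref{sec:count}, is at least $1/2$. Each of them is $\epsilon$-close to the property, and one of them has nearly the same joint profile with $H$ as the nearest $k$-graph with the property. So the least distance from $H$ to a kept member is within $\epsilon$ of the answer.
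\end{remark}

As a final application, we obtain a hypergraph version, for one forbidden subhypergraph, of the edge-deletion algorithm of Alon, Shapira, and Sudakov \cite{ASS}.

\begin{corollary}\label{cor:removal}
Fix a $k$-graph $F$ with at least one edge, where $k\ge2$, and $0<\epsilon<1$. There is a deterministic algorithm that, given an $n$-vertex $k$-graph $H$, finds in $O(n^k)$ time an $F$-free subhypergraph of $H$ whose number of edges is within $\epsilon n^k$ of the maximum.
\end{corollary}

Inputs are given as arrays, and running times refer to a random access machine with words of logarithmic length. Implied constants may depend on all parameters that are declared fixed. All arithmetic is exact, on rationals with $O(\log(n/\epsilon))$ bits.

\section{Algorithmic weak regularity for hypergraphs}\label{sec:weak}

In this section we prove Theorem~\ref{thm:weak}. For a symmetric $S\colon V^k\to[-1,1]$ and $z\in V^k$, let
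\[
D_z(x)=\prod_{B\subsetneq[k]}S(x_B,z_{[k]\setminus B}),
\qquad
\oct(S)=\EE_{z\in V^k}\langle S,D_z\rangle.
\]
Thus $\oct(S)$ is the average, over $x,z\in V^k$, of the product of $S$ over the $2^k$ tuples whose $i$-th entry is $x_i$ or $z_i$ for each $i$. We have the standard inequalities (see \cite{Gow})
\begin{equation}\label{eq:box}
\cut S^{2^k}\le\oct(S)\le\cut S.
\end{equation}
The second holds because $D_z$ is a cylinder function. For the first, write a cylinder function as $v_1\cdots v_k$, where $|v_i|\le1$ and $v_i$ does not depend on $x_i$. Then apply the Cauchy--Schwarz inequality $k$ times, the $i$-th time discarding the copies of $v_i$ and doubling the variable $x_i$.

The decomposition is built greedily.
\begin{itemize}
\item Either certify that the remainder has small cut norm, or find a sign cylinder that correlates with it.
\item In the second case, subtract a small multiple of that cylinder from the remainder.
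\item Bound the number of rounds with a potential function.
\end{itemize}

Computing $\oct(S)$ from the definition is too slow for the first step. For $k=2$, Kohayakawa, R\"odl, and Thoma \cite{KRT} restricted attention to the pairs that are edges of an expander. Fox, Lov\'asz, and Zhao \cite{FLZ} observed that the resulting estimate of the four-cycle count stays accurate when one index is frozen, so that it also locates a column witnessing irregularity. We use this observation $k$ times, to choose the entries of $z$ one after another. This gives the following theorem, on which the rest of the paper depends.

\begin{theorem}\label{thm:witness}
Fix $k\ge1$. Given $0<\delta\le1/2$ and a symmetric $S\colon V^k\to[-1,1]$, one can find deterministically, in $\delta^{-O(k)}n^k$ time, a sign cylinder $D$ with $\langle S,D\rangle\ge\oct(S)-\delta$.
\end{theorem}

We first record the expander in the form that we need.

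\begin{lemma}\label{lem:exp}
Given $0<\lambda\le1/2$, one can construct in $\lambda^{-O(1)}n$ time a multiset $M$ of ordered pairs of vertices such that a uniformly random $(u,v)\in M$ satisfies the following.
\begin{enumerate}[(a)]
\item $|\EE\,\alpha(u)\beta(v)-(\EE_V\alpha)(\EE_V\beta)|\le\lambda$ for all $\alpha,\beta\colon V\to[-1,1]$.
\item Each of $u$ and $v$ takes any given value with probability at most $2/n$.
\item $u=v$ with probability at most $\lambda+1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the least square with $N\ge8n/\lambda$. The Margulis--Gabber--Galil graph is an explicit $8$-regular multigraph on $N$ vertices whose nontrivial eigenvalues have absolute value at most $5\sqrt2$ (see \cite[Theorem 8.2]{HLW}). A suitable power of it has degree $\lambda^{-O(1)}$ and normalized nontrivial eigenvalues at most $\lambda/2$ in absolute value. Map its vertices onto $V$ with fibers of size $\lfloor N/n\rfloor$ or $\lceil N/n\rceil$, and let $M$ be the image of its directed edges.

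The image of a uniformly random vertex is within $n/N\le\lambda/8$ of uniform in $\ell^1$. Hence the eigenvalue bound gives (a), with error at most $\lambda/2+\lambda/4$. Part (b) follows from the sizes of the fibers. For (c), average (a) over $\alpha=\beta$ chosen uniformly from $\{-1,1\}^V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
The algorithm has three steps.
\begin{enumerate}[1.]
\item Construct $M$ by Lemma~\ref{lem:exp}, with $\lambda=\delta/(2k^2)$.
\item For $i=1,\dots,k$, with $z_1,\dots,z_{i-1}$ already chosen, do the following.
\begin{enumerate}[a.]
\item Let $Y_i$ be the list of all choices $y$ of vertices $x_1,\dots,x_{i-1}$ and of pairs $(z_l,x_l)\in M$ for $i<l\le k$.
\item For $y\in Y_i$ and $v\in V$, compute the product $f_y(v)$ of $S$ over the $2^{k-1}$ tuples whose $i$-th entry is $v$ and whose $l$-th entry is $x_l$ or $z_l$ for every $l\ne i$.
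\item Compute $m_y=\EE_{v\in V}f_y(v)$ for each $y$, and then $b(v)=\EE_{y\in Y_i}f_y(v)m_y$ for each $v$.
\item Let $z_i$ be a vertex that maximizes $b$.
\end{enumerate}
\item Start with $D=D_z$. For each $B\subsetneq[k]$ in turn, replace the factor $u_B$ by a symmetric $\{-1,1\}$-valued function that maximizes $\langle S,D\rangle$ when the other factors are held fixed.
\end{enumerate}

We begin with the running time. Since $|Y_i|\le\lambda^{-O(k)}n^{k-1}$, step 2 takes $\delta^{-O(k)}n^k$ time. In step 3, $\langle S,D\rangle$ is a linear form in the values of $u_B$, with one variable for each multiset of size $|B|$. One pass through $V^k$ computes its coefficients, and we take their signs. This takes $O(n^k)$ time and does not decrease $\langle S,D\rangle$.

For correctness, let $\Psi_i(v)$ be the average of $\langle S,D_z\rangle$ when $z_1,\dots,z_{i-1}$ are as chosen, $z_i=v$, and $z_{i+1},\dots,z_k$ are uniform. Then
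\[
\Psi_i(v)=\EE_y\,\EE_{x_i\in V}f_y(v)f_y(x_i),
\]
where now the pairs $(z_l,x_l)$ in $y$ are uniform in $V^2$. Fix $l>i$ and all variables other than $z_l$ and $x_l$. Every factor of $f_y(v)f_y(x_i)$ involves exactly one of $z_l,x_l$, so the product has the form $\alpha(z_l)\beta(x_l)$ with $|\alpha|,|\beta|\le1$. By Lemma~\ref{lem:exp}(a), drawing this pair from $M$ changes the expectation by at most $\lambda$. Doing so for each $l>i$ in turn gives
\[
|b(v)-\Psi_i(v)|\le k\lambda\qquad\text{for every }v\in V.
\]
Therefore $\Psi_i(z_i)\ge\EE_v\Psi_i(v)-2k\lambda$. The average on the right is $\oct(S)$ if $i=1$, and is $\Psi_{i-1}(z_{i-1})$ otherwise. It follows that $\langle S,D_z\rangle=\Psi_k(z_k)\ge\oct(S)-2k^2\lambda=\oct(S)-\delta$.
\end{proof}

One difficulty remains. The entries of the remainder may grow as we subtract cylinders, while Theorem~\ref{thm:witness} needs a bounded input. In \cite{FLZ} this is handled by keeping the Euclidean norm of every row and column bounded. To deal with products of $2^k$ entries, we instead truncate the remainder, and use as potential the Huber function \cite{Hub}, whose derivative is the truncation.

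\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $L=\lceil1/\epsilon\rceil$ and $\delta=\frac12(2L^2)^{-2^k}$, and define
\[
\Phi(u)=\begin{cases}u^2/(2L)&\text{if }|u|\le L,\\ |u|-L/2&\text{if }|u|>L.\end{cases}
\]
Then $\Phi'(u)$ is $u/L$ truncated to $[-1,1]$. For all real $u$ and $v$,
\begin{equation}\label{eq:huber}
\Phi(u-v)\le\Phi(u)-v\Phi'(u)+v^2/2
\qquad\text{and}\qquad
|u-L\Phi'(u)|\le\Phi(u).
\end{equation}
Set $W=f$ and repeat the following.
\begin{enumerate}[1.]
\item Apply Theorem~\ref{thm:witness} to $S=\Phi'(W)$ and $\delta$, obtaining $D$.
\item If $\langle S,D\rangle\le\delta$, stop.
\item Otherwise, record the $k!$ sign cylinders obtained from $D$ by permuting coordinates. Let $\overline D$ be their average, and replace $W$ by $W-\delta\overline D$.
\end{enumerate}

The function $W$ stays symmetric, so $\langle S,\overline D\rangle=\langle S,D\rangle$. By \eqref{eq:huber}, step 3 decreases $\EE\Phi(W)$ by at least $\delta^2-\delta^2/2$. This potential is nonnegative and starts at no more than $1/(2L)$. Hence step 3 is executed at most $\delta^{-2}$ times, which gives the bounds on $m$ and on the running time.

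When the algorithm stops, $\oct(S)\le2\delta$, and so $\cut S\le1/(2L^2)$ by \eqref{eq:box}. Using \eqref{eq:huber} again,
\[
\cut W\le L\cut S+\EE|W-LS|\le\frac1{2L}+\EE\Phi(W)\le\frac1L\le\epsilon.
\]
This is the required decomposition, with $c=\delta/k!$.
\end{proof}

\section{Approximation algorithm for subhypergraph counts}\label{sec:count}

The following observation will be used several times.

\begin{lemma}\label{lem:replace}
Let $B\subseteq[h]$ be nonempty and let $f$ be a function on $V^B$. Let $P(x)$ be a product of symmetric $[-1,1]$-valued functions $f_{B'}(x_{B'})$, where no $B'\subseteq[h]$ that occurs contains $B$. Then $|\EE_{x\in V^h}f(x_B)P(x)|\le\cut f$.
\end{lemma}

\begin{proof}
Fix the coordinates outside $B$. Each $f_{B'}$ becomes a symmetric function of $x_{B\cap B'}$, and $B\cap B'\subsetneq B$. So $P$ becomes a cylinder function on $V^B$.
\end{proof}

We prove Theorem~\ref{thm:count} in a more general form. As in \cite{FLZ}, we eliminate one factor at a time, so that the approximating functions need not be bounded.

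\begin{theorem}\label{thm:prod}
Fix a family $\cB$ of subsets of $[h]$, each of size at most $k$. Given $0<\epsilon\le1/2$ and symmetric functions $f_B\colon V^B\to\{-1,0,1\}$ for $B\in\cB$, one can estimate $\EE_{x\in V^h}\prod_{B\in\cB}f_B(x_B)$ to within $\epsilon$, deterministically, in $\epsilon^{-O_h(1)}n^k$ time.
\end{theorem}

\begin{proof}
By inserting factors equal to $1$, we may assume that $\cB$ is closed under taking subsets. We use induction on $|\cB|$. If $\cB=\{\emptyset\}$, the product is a constant. Otherwise choose a maximal $B\in\cB$, and use Theorem~\ref{thm:weak} to approximate $f_B$ by $c(D_1+\dots+D_m)$ to within $\epsilon/2$ in cut norm. For each $i$, substitute $D_i$ for $f_B$, and multiply the factors of $D_i$ into the functions $f_{B'}$ with $B'\subsetneq B$. This produces an instance for the family $\cB\setminus\{B\}$, which we solve recursively to within $\epsilon/(2m)$. We return $c$ times the sum of the $m$ answers.

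By Lemma~\ref{lem:replace}, replacing $f_B$ by its approximation changes the expectation by at most $\epsilon/2$. The recursive calls contribute a further error of at most $\epsilon/2$. There are $\epsilon^{-O_h(1)}$ calls, each with accuracy $\epsilon^{O_h(1)}$, and the recursion has depth at most $2^h$. The time bound follows.
\end{proof}

Taking $\cB=E(F)$ and $f_B=H$ estimates the number $\hom(F,H)$ of homomorphisms from $F$ to $H$. At most $h^2n^{h-1}$ of them are not injective. This is at most $\epsilon n^h/2$ unless $n<2h^2/\epsilon$, in which case we can count exhaustively. Theorem~\ref{thm:count} follows.

The probability of a given pattern is the expectation of a product of symmetric indicator functions. So Theorem~\ref{thm:prod} also shows that, for fixed $q$ and a fixed palette, the profile $\mu_q$ of a $k$-coloring can be computed to any fixed $\ell^1$ accuracy in $O(n^k)$ time.

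\section{Searching over all colorings}\label{sec:list}

We prove Theorem~\ref{thm:list} by induction on $k$. The top level of the unknown coloring can be imitated by a random rule that consults only the input and a coloring of the lower levels. We find the lower levels recursively, try every rule, and then remove the randomness.

Let $R$ be a $(k-1)$-coloring with palette $\Lambda$. For $x\in V^k$, the pattern $R[x]$ takes at most $|\Lambda|^{2^k}$ values, and the permutations of $[k]$ act on these values. For $k=1$ there is only the empty pattern.

\begin{definition}
A \emph{rule} $\kappa$ assigns, to each $g\in\Gamma$ and each such pattern $\tau$, a probability distribution $(\kappa_s(g,\tau))_{s\in\Sigma}$ that is unchanged when $\tau$ is permuted. Given symmetric maps $G_k\colon V^k\to\Gamma$ and $\chi_k\colon V^k\to\Sigma$, we say that $(R,\kappa)$ is a \emph{$\delta$-model of $\chi_k$ over $G_k$} if all the symmetric functions
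\[
S_{g,s}(x)=\one_{G_k(x)=g}\bigl(\one_{\chi_k(x)=s}-\kappa_s(g,R[x])\bigr)\qquad(g\in\Gamma,\ s\in\Sigma)
\]
have cut norm at most $\delta$.
\end{definition}

The next two lemmas allow us to pass from a coloring to a model and back.

\begin{lemma}\label{lem:model}
Fix $k$, $\Gamma$, $\Sigma$ and $0<\delta<1$. There are a finite palette $\Lambda$ and a finite set $\mathcal K$ of rational rules such that, given $G_k$ and $\chi_k$, one can find deterministically in $O(n^k)$ time a $\delta$-model $(R,\kappa)$ of $\chi_k$ over $G_k$, where $R$ has palette $\Lambda$ and $\kappa\in\mathcal K$.
\end{lemma}

\begin{proof}
Let $\theta=\frac12(\delta/2)^{2^k}$. Start with a constant coloring $R$, and repeat the following.
\begin{enumerate}[1.]
\item Let $\kappa(g,\tau)$ be the distribution of $\chi_k(x)$ conditioned on $G_k(x)=g$ and $R[x]=\tau$, or the uniform distribution if no such $x$ exists. This is a rule because $G_k$ and $\chi_k$ are symmetric.
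\item Apply Theorem~\ref{thm:witness} to each $S_{g,s}$, with error $\theta$. If all the correlations found are at most $\theta$, stop.
\item Otherwise take a sign cylinder $D=\prod_Bu_B$ with $\langle S_{g,s},D\rangle>\theta$. For each nonempty $B\subsetneq[k]$, append $u_B$ to $R_{|B|}$ as a new coordinate.
\end{enumerate}

View $\kappa_s(G_k(x),R[x])$ as a function $p_s$ on $V^k$. It is the conditional expectation of $\one_{\chi_k=s}$ with respect to a partition of $V^k$, and step 3 refines this partition. Let $p_s'$ be the new conditional expectation. The function $\one_{G_k=g}D$ is constant on the new parts, so
\[
\theta<\langle S_{g,s},D\rangle=\EE\bigl[(p_s'-p_s)\one_{G_k=g}D\bigr]\le\bigl(\EE(p_s'-p_s)^2\bigr)^{1/2}.
\]
By orthogonality, $\sum_s\EE p_s^2$ increases by at least $\theta^2$. This sum lies in $[0,1]$, so step 3 is executed at most $\theta^{-2}$ times. Thus the running time is $O(n^k)$, and after padding we may take $\Lambda=\{-1,1\}^{2^k\lceil\theta^{-2}\rceil}$.

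At the end, $\oct(S_{g,s})\le2\theta$, so $\cut{S_{g,s}}\le\delta/2$ by \eqref{eq:box}. Round each $\kappa(g,\tau)$ to a distribution whose entries are multiples of $1/\lceil2/\delta\rceil$, making the same choice for all permutations of $\tau$. This can be done while changing each entry by at most $\delta/2$. Let $\mathcal K$ be the set of all rules with such entries.
\end{proof}

\begin{lemma}\label{lem:round}
Fix $k$, $\Gamma$, $\Sigma$, $\Lambda$, a rational rule $\kappa$, and $0<\delta<1$. For sufficiently large $n$, given $G_k$ and $R$, one can find deterministically in $O(n^k)$ time a symmetric $\chi_k\colon V^k\to\Sigma$ such that $(R,\kappa)$ is a $\delta$-model of $\chi_k$ over $G_k$.
\end{lemma}

\begin{proof}
Take $M$ from Lemma~\ref{lem:exp}, with $\lambda=\delta^{2^k}/(3k|\Gamma||\Sigma|)$. Define $\oct_M(S)$ in the same way as $\oct(S)$, but with the $k$ pairs $(z_l,x_l)$ drawn independently from $M$. As in the proof of Theorem~\ref{thm:witness}, $|\oct_M(S)-\oct(S)|\le k\lambda$ whenever $|S|\le1$.

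Suppose that we draw $\chi_k(x)$ from $\kappa(G_k(x),R[x])$, independently for each multiset $x$ of size $k$. Let $Z=\sum_{g,s}\oct_M(S_{g,s})$. If the $2k$ vertices in a term of $\oct_M(S_{g,s})$ are distinct, then its $2^k$ factors are independent and have mean zero. By Lemma~\ref{lem:exp}(b) and (c), the remaining terms form a fraction at most $k\lambda+O(1/n)\le2k\lambda$ of all terms. Hence $\EE Z\le2k\lambda|\Gamma||\Sigma|$.

Now fix the values of $\chi_k$ one multiset at a time, never increasing the conditional expectation of $Z$. There are $O(n^k)$ terms, and each depends on at most $2^k$ values. By Lemma~\ref{lem:exp}(b), each vertex lies in $O(1)$ pairs of $M$, so each multiset occurs in $O(1)$ terms. After listing these occurrences, we can make each choice in $O(1)$ time. The resulting $\chi_k$ satisfies
\[
\sum_{g,s}\oct(S_{g,s})\le3k\lambda|\Gamma||\Sigma|=\delta^{2^k},
\]
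and \eqref{eq:box} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
We start the induction at $k=0$, where there is only the empty coloring. Let $k\ge1$ and assume that $\epsilon<1$. If $n$ is bounded we list all colorings, so assume that $n$ is large. Write $G^-=(G_1,\dots,G_{k-1})$, and define $\chi^-$ likewise.

Let $N=|\Gamma\times\Sigma|^{2^q}$, which bounds the number of patterns in $\mu_q(G,\chi)$, and let $\delta=\epsilon/(2^{q+3}N)$. Let $\Lambda$ and $\mathcal K$ be given by Lemma~\ref{lem:model} for $\Gamma,\Sigma,\delta$, and put $T=|\Lambda|^{2^k}$. The algorithm is as follows.
\begin{enumerate}[1.]
\item Use Lemma~\ref{lem:model} to find a $(\delta/T)$-model $(P,\gamma)$ of $G_k$ over a constant map. Thus
\begin{equation}\label{eq:inputmodel}
\cut{\one_{G_k=g}-\gamma_g(P[\cdot])}\le\delta/T\qquad\text{for all }g\in\Gamma.
\end{equation}
\item Run the algorithm for $k-1$ on the input $(G^-,P)$, with palette $\Sigma\times\Lambda$ and error $\epsilon/2$. It returns a list of pairs $(\psi,R)$.
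\item For every such pair and every $\kappa\in\mathcal K$, use Lemma~\ref{lem:round} to find $\chi_k'$ such that $(R,\kappa)$ is a $\delta$-model of $\chi'_k$ over $G_k$. Output $(\psi,\chi_k')$.
\end{enumerate}
The list has bounded length, and the running time is $O(n^k)$.

To prove correctness, we associate with each triple $(\psi,R,\kappa)$ a distribution $\omega(\psi,R,\kappa)$ on patterns. Choose $x\in V^q$ uniformly and record $(G^-,\psi)[x]$. Then, independently for each $B\subseteq[q]$ of size $k$, record a pair $(g,s)$ drawn with probability
\[
W_{g,s}(x_B)=\gamma_g(P[x_B])\,\kappa_s(g,R[x_B]).
\]
We claim that if $(R,\kappa)$ is a $\delta$-model of $\chi_k$ over $G_k$, then
\begin{equation}\label{eq:omega}
\|\mu_q(G,\chi)-\omega(\chi^-,R,\kappa)\|_1\le\epsilon/4.
\end{equation}
Indeed,
\[
\one_{G_k=g}\one_{\chi_k=s}-W_{g,s}
=S_{g,s}+\sum_\tau\kappa_s(g,\tau)\,\one_{R[\cdot]=\tau}\bigl(\one_{G_k=g}-\gamma_g(P[\cdot])\bigr).
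\]
Each $\one_{R[\cdot]=\tau}$ is a cylinder function, and multiplying by a cylinder function cannot increase the cut norm. The sum has at most $T$ terms, so by \eqref{eq:inputmodel} the left side has cut norm at most $2\delta$. Now fix a pattern. Its probability under $\mu_q(G,\chi)$ is the expectation of a product of indicators. We obtain its probability under $\omega$ by replacing, for each $B$ of size $k$, the indicator at $B$ by the corresponding $W_{g,s}(x_B)$. All factors are symmetric with values in $[0,1]$, so by Lemma~\ref{lem:replace} each replacement costs at most $2\delta$. Summing over $B$ and over the patterns gives at most $2\delta\cdot2^qN=\epsilon/4$, as claimed.

Finally, let $\chi$ be arbitrary. By Lemma~\ref{lem:model}, $\chi_k$ has a $\delta$-model $(R,\kappa)$ over $G_k$ with palette $\Lambda$ and $\kappa\in\mathcal K$. By induction, step 2 returns a pair $(\psi',R')$ with
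\[
\|\mu_q(G^-,P,\chi^-,R)-\mu_q(G^-,P,\psi',R')\|_1\le\epsilon/2.
\]
The distributions $\omega(\chi^-,R,\kappa)$ and $\omega(\psi',R',\kappa)$ are the images of these two profiles under the same randomized map, so they are also within $\epsilon/2$ of each other. Let $\chi'$ be the output of step 3 for $(\psi',R',\kappa)$. Applying \eqref{eq:omega} to both $\chi$ and $\chi'$ gives $\|\mu_q(G,\chi)-\mu_q(G,\chi')\|_1\le\epsilon$.
\end{proof}

\section{Algorithmic hypergraph regularity}\label{sec:reg}

We now prove Theorem~\ref{thm:main}. The point is that regularity can be certified by a profile. We regard a polyad of order $j$ as a symmetric function on $V^j$.

\begin{definition}
Let $\varphi$ be an $\va$-labeling, let $H'$ be a $k$-graph, and let $d=(d_K)$ assign a number in $[0,1]$ to each address of order $k$. The \emph{error functions} of $(\varphi,H',d)$ are
\[
\one_K\cdot(\one_{\varphi=\alpha}-1/a_j)
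\qquad\text{and}\qquad
\one_K\cdot(H'-d_K).
\]
In the first expression $K$ has order $j$ with $2\le j\le k-1$, and $\alpha\in[a_j]$. In the second, $K$ has order $k$. The triple is \emph{$\xi$-uniform} if the class sizes differ by at most one and every error function has cut norm at most $\xi$.
\end{definition}

\begin{theorem}\label{thm:uniform}
Fix $k\ge2$, $0<\nu<1$ and $\xi\colon\NN^{k-1}\to(0,1]$. There are $t$, $n_0$ and a deterministic algorithm that, given a $k$-graph $H$ on $n\ge n_0$ vertices, finds in $O(n^k)$ time a vector $\va\in[t]^{k-1}$ and a $\xi(\va)$-uniform triple $(\varphi,H',d)$, with at most $\nu n^k$ non-crossing $k$-sets and $|H\triangle H'|\le\nu n^k$.
\end{theorem}

\begin{proof}
Put $\zeta(\va)=\xi(\va)^{2^k}$. Let $t$ be given by Theorem~\ref{thm:RS} for the constant $\nu/(8\cdot k!)$ and the function $\zeta(\va)/2^{k+4}$. Let $\zeta_0$ be the minimum of $\nu$ and the values of $\zeta$ on $[t]^{k-1}$, and let $\eta=\zeta_0/(100kt)$. Call $d$ \emph{discrete} if its entries are multiples of $1/\lceil16/\zeta_0\rceil$.

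For a given $\va$, we encode a pair $(\varphi,H')$ as a $k$-coloring with palette $[a_1]\times\dots\times[a_{k-1}]\times\{0,1\}$, reading the $j$-th coordinate on $j$-sets. Every coloring with this palette encodes such a pair. For fixed $\va$ and $d$, consider the following statistics:
\begin{enumerate}[(A)]
\item $\oct(f)$, for each error function $f$;
\item the probability that two entries of a random $x\in V^k$ lie in the same class, and the probability that the last coordinate of the color of $x$ differs from $H(x)$;
\item for each class, the absolute difference between its density in $V$ and $1/a_1$.
\end{enumerate}
The error functions are indexed by addresses and labels, and their values at a tuple are determined by its pattern. So each statistic is a function of the joint $2k$-profile of $H$ and the coloring, and is $1$-Lipschitz in $\ell^1$.

The algorithm is as follows.
\begin{enumerate}[1.]
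\item For each $\va\in[t]^{k-1}$, apply Theorem~\ref{thm:list} to $H$ with the palette above, $q=2k$, and error $\eta$.
\item For each coloring obtained, estimate its joint profile with $H$ to within $\eta$, using Section~\ref{sec:count}.
\item Select $\va$, a coloring, and a discrete $d$ for which the estimated statistics are at most $\zeta(\va)/2$ in (A), at most $\nu/2$ in (B), and at most $3\eta$ in (C).
\item Relabel as few vertices as possible to make the class sizes differ by at most one.
\end{enumerate}
There are boundedly many candidates, so this takes $O(n^k)$ time.

We next show that step 3 succeeds. Suppose that a $j$-graph $J$ is $(\epsilon,d)$-regular on a polyad $K$ of order $j$, where $0\le d\le1$. Then $\bigl||J\cap K(Q)|-d|K(Q)|\bigr|\le\epsilon|K|$ for every $Q$. We claim that
\begin{equation}\label{eq:regtocut}
\cut{\one_K\cdot(J-d)}\le2^j\epsilon.
\end{equation}
Split the tuples in the support of $\one_K$ into $j!$ groups according to the order of their vertex labels. On one group, a cylinder function can be written as $v_1\cdots v_j$, where $|v_i|\le1$ and $v_i$ is a function of the $(j-1)$-set that omits the $i$-th class of $K$. Splitting each $v_i$ into its positive and negative parts costs a factor $2^j$. By linearity in each factor, we may then assume that the $v_i$ take values in $\{0,1\}$. They are defined on disjoint families of $(j-1)$-sets, so their product is the indicator of some $K(Q)$. Each group therefore contributes at most $2^j\epsilon|K|/n^j$, and \eqref{eq:regtocut} follows from $j!\,|K|\le n^j$.

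Now set aside fewer than $t!$ vertices so that Theorem~\ref{thm:RS} applies to the rest of $H$. Extend the resulting labeling and $k$-graph arbitrarily to $V$, and round $d$ to be discrete. By \eqref{eq:regtocut}, every error function has cut norm at most $\zeta(\va)/16+\zeta_0/16+O(1/n)$. So for large $n$, by \eqref{eq:box}, the statistics of this triple are at most $\zeta(\va)/4$ in (A), at most $\nu/4$ in (B), and at most $\eta$ in (C). Some coloring from step 1 has statistics within $\eta$ of these, and its estimated statistics are within $2\eta$. It therefore qualifies in step 3.

It remains to check the output. The true statistics of the selected candidate exceed the thresholds of step 3 by at most $\eta$. In particular, step 4 relabels at most $4\eta tn+t\le5\eta tn$ vertices. This changes the $2k$-profile by at most $20k\eta t=\zeta_0/5$ in $\ell^1$. The final statistics are thus at most $\zeta(\va)$ in (A) and at most $\nu$ in (B). By \eqref{eq:box}, every error function has cut norm at most $\zeta(\va)^{1/2^k}=\xi(\va)$. The bounds in (B) give the two remaining assertions.
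\end{proof}

To translate uniformity back into regularity, we need a version of the dense counting lemma of Kohayakawa, R\"odl, and Skokan \cite{KRS}. Fix a $\xi$-uniform triple. A \emph{labeled complex} is a family $\cC$ of nonempty subsets of $[h]$ of size at most $k$, closed under taking nonempty subsets, with a label $\sigma_B\in[a_{|B|}]$ for each $B\in\cC$ of size less than $k$. We require the vertices of each $B\in\cC$ to have distinct labels. When $|B|\ge2$, the labels of the proper subsets of $B$ determine a polyad $K_B$. For $|B|<k$, let $I_B(x)$ indicate that $x_B$ is a $|B|$-set with label $\sigma_B$, and put $\rho_B=1/a_{|B|}$. For $|B|=k$, let $I_B(x)=H'(x_B)$ and $\rho_B=d_{K_B}$.

\begin{lemma}\label{lem:dense}
Suppose that $n\ge1/\xi$. For every $B_0\subseteq[h]$ and every symmetric $w\colon V^{B_0}\to[0,1]$,
\[
\abs{\EE\Bigl[w(x_{B_0})\prod_{B\in\cC}I_B\Bigr]-\EE\Bigl[w(x_{B_0})\prod_{B\in\cC,\,B\subseteq B_0}I_B\Bigr]\prod_{B\in\cC,\,B\not\subseteq B_0}\rho_B}\le|\cC|\,\xi.
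\]
\end{lemma}

\begin{proof}
Replace $I_B$ by $\rho_B$ for each $B\not\subseteq B_0$, in order of decreasing size. When $B$ is treated, no other remaining factor is indexed by a set containing $B$. If $|B|=1$, the change is at most $1/n\le\xi$. If $|B|\ge2$, the factors for the proper subsets of $B$ are still present, and they force $x_B\in K_B$. We may then replace $I_B-\rho_B$ by an error function without altering the change, which is at most $\xi$ by Lemma~\ref{lem:replace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\va\in\NN^{k-1}$, write $A=\max_ja_j$ and $\rho=A^{-3^k}$. Apply Theorem~\ref{thm:uniform} with
\[
\nu=\beta\delta,\quad\text{where }\beta=\frac{\delta^2}{2^{k+2}},
\qquad\text{and}\qquad
\xi(\va)=\frac{\rho\,\epsilon(\va)^2\delta^2}{100\cdot6^k\cdot2^{r(\va)}}.
\]
We show that its output satisfies (i)--(iii) for large $n$. From now on we omit the argument $\va$.

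Let $K$ be a polyad of order $j$. Lemma~\ref{lem:dense}, applied to the nonempty proper subsets of $[j]$ with $B_0=\emptyset$ and $w=1$, gives $|K|/n^j\ge\rho-2^k\xi\ge\rho/2$. Let $\one_K\cdot(J-d)$ be an error function. The indicator that all $(j-1)$-subsets of a tuple lie in $Q$ is a cylinder function, so
\begin{equation}\label{eq:cuttoreg}
\bigl|\,|J\cap K(Q)|-d|K(Q)|\,\bigr|\le\xi n^j\le(2\xi/\rho)|K|\qquad\text{for every }Q.
\end{equation}
Since $2\xi/\rho\le\epsilon^2$, this shows that $J$ is $(\epsilon,d)$-regular on $K$. This proves (i) and (ii).

For (iii), let $\Delta=H\triangle H'$, and call a polyad $K$ of order $k$ exceptional if $|\Delta\cap K|>\beta|K|$. The exceptional polyads contain at most $|\Delta|/\beta\le\delta n^k$ sets. Suppose that $K$ is not exceptional, and let $U=K(Q_1)\cup\dots\cup K(Q_r)$ have size at least $\delta|K|$. Since $K(Q)\cap K(Q')=K(Q\cap Q')$, inclusion--exclusion and \eqref{eq:cuttoreg} give
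\[
\bigl|\,|H\cap U|-d_K|U|\,\bigr|\le(\beta+2^{r+1}\xi/\rho)|K|\le\delta^2|K|\le\delta|U|.
\]
So $H$ is $(\delta,d_K,r)$-regular on $K$.

Finally we consider the octahedra of $K$, dividing all counts and sums by $n^{2k}$. They are described by the complex of nonempty subsets of $[k]\times\{0,1\}$ of size less than $k$ that meet each $\{i\}\times\{0,1\}$ at most once, labeled according to the address of $K$. This complex has at most $3^k$ members. Let $\Omega$ be the count of octahedra, and let $\Omega_\Delta$ be the count of those in which a specified transversal $B_0$ lies in $\Delta$. Lemma~\ref{lem:dense} with the empty set in place of $B_0$ gives $\Omega\ge\rho-3^k\xi\ge\rho/2$. Applying it to $B_0$, once with $w=1$ and once with $w=\one_\Delta$, gives
\[
\Omega_\Delta\le\beta\Omega+2\cdot3^k\xi.
\]
The sum over octahedra of $\prod_e(\one_{H'}(e)-d_K)$ is at most $\xi$ by Lemma~\ref{lem:replace}, because the factor at $B_0$ may be taken to be an error function. Replacing $H'$ by $H$ changes a term by at most $2$, and only if one of its $2^k$ transversals lies in $\Delta$. The sum for $H$ is therefore at most
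\[
\xi+2^{k+1}\Omega_\Delta\le2^{k+1}\beta\Omega+5\cdot6^k\xi\le\delta\Omega/2+\delta\rho/4\le\delta\Omega.
\]
So $H$ is $(\delta,d_K)$-quasirandom on $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:removal}]
Let $F$ have $h$ vertices and $m$ edges. We may assume that $n$ is large. We first make the removal lemma algorithmic: we show that for some constant $c>0$, any $k$-graph $H_1$ with $\hom(F,H_1)<cn^h$ can be made $F$-free in $O(n^k)$ time by deleting at most $\epsilon n^k/2$ edges.

Put $d_0=\epsilon/10$ and $\beta=d_0^m/(4m)$, and again write $A=\max_ja_j$. Apply Theorem~\ref{thm:uniform} to $H_1$ with
\[
\nu=\beta d_0\qquad\text{and}\qquad\xi(\va)=\frac{A^{-2^h}d_0^m}{(2m+1)2^{h+2}},
\]
and let $\Delta=H_1\triangle H'$. Delete every edge of $H_1$ that is not crossing, or that lies in a polyad $K$ with $|\Delta\cap K|>\beta|K|$ or $d_K<d_0$. There are at most $A^{2^k}$ polyads of order $k$, so the number of deleted edges is at most
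\[
\bigl(\nu+\nu/\beta+(d_0+A^{2^k}\xi+\nu)\bigr)n^k\le\epsilon n^k/2.
\]

Suppose that a copy of $F$ survives. Let $\cC$ consist of the nonempty proper subsets of the edges of $F$, labeled as in this copy, and let $\rho_F=\prod_{B\in\cC}\rho_B\ge A^{-2^h}$. By Lemma~\ref{lem:dense} for $\cC\cup E(F)$, the fraction of $x\in V^h$ that respect the labels and send all edges of $F$ into $H'$ is at least $\rho_Fd_0^m-2^h\xi$. Now let $e$ be an edge of $F$. Two applications of the lemma to $\cC$, one with $B_0=e$ and $w=\one_\Delta$ and one to estimate $|K_e|$, show that the fraction that respect the labels and send $e$ into $\Delta$ is at most $\beta\rho_F+2^{h+1}\xi$. Hence
\[
\frac{\hom(F,H_1)}{n^h}\ge\frac34\rho_Fd_0^m-(2m+1)2^h\xi\ge\frac12t^{-2^h}d_0^m.
\]
Taking $c$ to be the right side proves the removal statement.

Now apply Theorem~\ref{thm:list} to $H$, with $\Sigma=\{0,1\}$, $q=h$, and error $\min(c/8,\epsilon/2)$. Each coloring $\chi$ in the list defines a subhypergraph $H\cdot\chi_k$. A largest $F$-free subhypergraph $H_0$ of $H$ has $\hom(F,H_0)\le h^2n^{h-1}\le cn^h/8$. So some member of the list has homomorphism density at most $c/4$ and at least $|H_0|-\epsilon n^k/2$ edges. Estimate the homomorphism densities to within $c/4$ by Theorem~\ref{thm:prod}. Among the members whose estimate is at most $c/2$, choose one with the most edges, and apply the removal algorithm to it. The result is $F$-free and has at least $|H_0|-\epsilon n^k$ edges.
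\end{proof}

\end{document}
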